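\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}
\newtheorem{Exm}{Example}
\newtheorem*{Problem}{Problem}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Mb}{\mathit{Mb}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[Skeletons of M\"obius diagrams]{Combinatorial skeletons of M\"obius diagrams\\ with applications to Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crossingless diagrams on the M\"obius band, and the curves that two of them form on the Klein bottle, are described by discrete data. We use this description to prove the product formula conjectured by Qi Chen for the Gram determinant of type $\Mb$. More generally, for each $m$ we evaluate the determinant formed by the diagrams with at most $m$ strings through the crosscap; the case $m=1$ confirms a conjecture of Ibarra and Montoya-Vega. Results on the rank and the positivity of the Gram matrices follow as well.
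\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Gram determinants of crossingless diagrams occur in knot theory, statistical mechanics and the representation theory of diagram algebras. One draws systems of disjoint strings with $2n$ prescribed endpoints on the boundary of a surface, glues one system to the mirror image of another, and weights every resulting closed curve according to its isotopy type. The oldest case is that of the disc (type $A$). Lickorish \cite{Li91} used it in his construction of invariants of $3$-manifolds, and a product formula was found by Westbury \cite{We} and by Di Francesco, Golinelli and Guitter \cite{DGG}. The annulus (type $B$) was settled by Martin and Saleur \cite{MS} and by Chen and Przytycki \cite{CP}, while Graham and Lehrer \cite{GL} treated all cell modules of the affine Temperley--Lieb algebras.

The first non-orientable case, proposed by Przytycki, is that of the M\"obius band (type $\Mb$). Two M\"obius bands make up a Klein bottle, which carries five types of simple closed curves. The determinant $D_n$ is therefore a polynomial in five variables $d,w,x,y,z$. Let $T_k$ be the Chebyshev polynomials, normalized by $T_k(s+s^{-1})=s^k+s^{-k}$, and put
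\begin{equation}\label{eq:E}
E_k:=\begin{cases}
(T_k(d)+z)\,T_k(w)-2xy&\text{for odd }k,\\
(T_k(d)-z)\,T_k(w)-2(2-z)&\text{for even }k.
\end{cases}
\end{equation}
In 2009, Qi Chen conjectured that
\begin{equation}\label{eq:chen}
D_n=\prod_{k=1}^n\Bigl(\bigl(T_k(d)+(-1)^kz\bigr)\,E_k\,\bigl(T_{2k}(d)-2\bigr)^{k-1}\Bigr)^{\binom{2n}{n-k}}.
\end{equation}
The conjecture is recorded, with the factors grouped differently, by Bakshi, Ibarra, Mukherjee and Przytycki \cite{BIMP}. Ibarra and Montoya-Vega \cite{IM1,IM2} introduced the minor of type $(\Mb)_1$, formed by the diagrams with at most one string through the crosscap, and conjectured a formula for it too. These papers and \cite{CIM} provide computations for small $n$ and establish some of the predicted factors. To the best of our knowledge, both conjectures have remained open.

Here we prove both, as special cases of one formula (Theorem~\ref{thm:main}). Our terminology for diagrams follows the work of Auinger and Volkov \cite{AV} on the identities of cobordism and annular monoids. They store a topological arrow as a discrete skeleton with labels, and they sort the \emph{dead blocks} created by a composition into topological types, with one parameter for each type. A long product can then be evaluated from the interactions of neighbouring factors. We use their language for surfaces with crosscaps and work with two different annuli in the Klein bottle. The first annulus lies between the two crosscaps. Its skeletons show that a single linear operator on polynomials in $w$ brings the Gram matrix to block triangular form. The second annulus runs across the first. There the operator is computed by a product in the two-point affine Temperley--Lieb monoid, a model of which also appears in \cite[Subsection 5.4.2]{AV}. Up to normalization, the polynomials $E_k$ turn out to be the eigenvectors of this operator.

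Some further ingredients are known. The skeletons of annular diagrams go back to \cite{GL}, and the `belt' of Section~\ref{sec:belt} is the standard central element of the affine Temperley--Lieb category. Frohman and Gelca \cite{FG} discovered that Chebyshev polynomials simplify products of curves on the torus, and L\^e \cite{Le} made related computations in the annulus. The determinants in Section~\ref{sec:annular} are known as well.

Section~\ref{sec:skeletons} gives the discrete description of the diagrams and defines the Gram matrices. The operator is introduced and diagonalized in Section~\ref{sec:belt}. Section~\ref{sec:annular} supplies the annular determinants, with proofs, since the exact normalization matters. The main theorem and its consequences are in Section~\ref{sec:gram}, and the appendix lists the factors with their origins. Besides elementary topology of surfaces, we need only the classification of simple closed curves on the Klein bottle and the invariance of the Kauffman bracket.

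\section{Diagrams and their skeletons}\label{sec:skeletons}
Throughout, $A,x,y,z,w$ are indeterminates,
\[
K:=\mathbb{Q}(A,x,y,z),\qquad d:=-A^2-A^{-2}.
\]
Note that $w$ is kept out of the field $K$. Arrows are composed from left to right, and isotopies fix the boundary of the surface.

\subsection{Annular diagrams}
Let $\mathbb{A}:=[0,1]\times\mathbb{R}/2\pi\mathbb{Z}$. The boundary circles at levels $1$ and $0$ are called \emph{outer} and \emph{inner}. The segments $[0,1]\times\{\varphi\}$ are the \emph{radii}, and the radius at angle $0$ is the \emph{seam}. When $\ell$ points are marked on a circle, $\ell$ is always even and the $a$th point has angle $(2a-1)\pi/\ell$.

An \emph{annular diagram} $\alpha\colon\ell\to\ell'$ is an isotopy class of compact $1$-submanifolds of $\mathbb{A}$ whose boundary consists of $\ell$ outer and $\ell'$ inner marked points. As in \cite{AV}, a string is an \emph{in-string} if both its ends are outer, an \emph{out-string} if both are inner, and \emph{transversal} otherwise. The \emph{rank} $\rk\alpha$ is the number of transversal strings. A closed component is a \emph{$0$-circle} if it is contractible and an \emph{$\omega$-circle} otherwise. Erasing all circles leaves the \emph{skeleton} of $\alpha$.

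The product $\alpha\beta$ is formed by placing $\beta$ inside $\alpha$; its rank is at most that of either factor. The reflection that exchanges the two boundary circles and keeps angles sends $\alpha$ to $\alpha^*$. We write $\zeta\colon\ell\to\ell$ for the rotation by one step; for $\ell=0$, this is the empty diagram. The following facts about a circle-free diagram $\alpha$ will be used repeatedly.
\begin{enumerate}
\item[(S1)] If all strings of $\alpha$ are transversal, then $\alpha$ is a power of $\zeta$.
\item[(S2)] If $\alpha$ has an out-string, then $\alpha=\beta\eta$, where $\rk\beta=\rk\alpha$ and $\eta\colon 2i-2\to 2i$ is \emph{elementary}: it consists of transversal strings and one out-string, which cuts off a disc containing no other string.
\end{enumerate}
For (S2), erase an innermost out-string of $\alpha$ to obtain $\beta$.

We work with $K$-linear combinations of diagrams. A diagram with $a$ $0$-circles and $c$ $\omega$-circles is identified with $d^az^c$ times its skeleton.

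\subsection{Link states}
Let $u\colon 2n\to 2i$ be a circle-free diagram without out-strings. Each in-string of $u$ cuts off a disc. If this disc meets the outer circle in the segment running in the positive direction from $a$ to $b$, we record the string as the \emph{arc} $(a,b)$ with \emph{opener} $a$. The arc \emph{wraps} if $a>b$, that is, if the segment meets the seam. The $2i$ outer points on no arc are \emph{free}.

The arcs determine $u$ up to a right factor $\zeta^r$. We call such a set of arcs a \emph{link state}, identify it with a fixed diagram representing it, and denote the set of these link states by $L(n,i)$.

\begin{Lemma}\label{lem:openers}
Taking openers is a bijection from $L(n,i)$ onto the set of all $(n-i)$-element subsets of $\{1,\dots,2n\}$.
\end{Lemma}
\begin{proof}
Let $O$ be such a subset. If $O\ne\varnothing$, some $a\in O$ has its cyclic successor $a'$ outside $O$. The points strictly under an arc are matched among themselves, so the first of them, if any, is an opener. Hence every link state with opener set $O$ contains the arc $(a,a')$. Removing $a$ and $a'$ and using induction gives both existence and uniqueness.
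\end{proof}

\subsection{Diagrams on the M\"obius band}
The M\"obius band $\mathbb{M}$ arises from $\mathbb{A}$ by identifying antipodal points of the inner circle, which thereby becomes the \emph{core}. Let $\Mb_n$ be the set of isotopy classes of systems of $n$ disjoint strings in $\mathbb{M}$ joining $2n$ marked boundary points. Let $M_n$ be the $K$-vector space with basis $\Mb_n$.

A simple closed curve in $\mathbb{M}$ is contractible, parallel to the boundary, or isotopic to the core. We replace such a curve by the factor $d$, $z$ or $x$, respectively. Each annular diagram $\alpha\colon 2n\to 2i$ then yields an element $[\alpha]\in M_n$. We extend this notation linearly. Annular diagrams act on the spaces $M_n$ by being glued to the boundary, and $\gamma[\alpha]=[\gamma\alpha]$.

\begin{Lemma}\label{lem:moves}
\begin{enumerate}
\item $[\alpha\zeta]=[\alpha]$ for every $\alpha$.
\item If $\eta\colon 2i-2\to 2i$ is elementary, then $[\eta]=\kappa[\eta']$ for some $\kappa\in\{1,x\}$ and some diagram $\eta'\colon 2i-2\to 2i'$ with $i'<i$.
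\end{enumerate}
\end{Lemma}
\begin{proof}
Rotations commute with the antipodal map. Thus a rotation of the inner circle, damped to the identity within a collar, is an isotopy of $\mathbb{M}$. This gives (1).

If $i=1$ in (2), the ends of the out-string are antipodal. The string closes up to a curve that crosses the core once, so $[\eta]$ is $x$ times the empty diagram. If $i\ge2$, the out-string and a piece of the core bound a disc meeting no other string. Pushing the out-string across this disc removes two crossings with the core, and we get $\kappa=1$ and $i'=i-2$.
\end{proof}

\begin{Prop}\label{prop:skeleton}
For every annular diagram $\alpha\colon 2n\to 2i$, there are a monomial $\mu$ in $d,x,z$ and a link state $u\in L(n,j)$ with $2j\le\rk\alpha$ such that $[\alpha]=\mu[u]$. The map $u\mapsto[u]$ is a bijection from $L(n,0)\sqcup\dots\sqcup L(n,n)$ onto $\Mb_n$.
\end{Prop}
\begin{proof}
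We use induction on $i$ and may assume that $\alpha$ has no circles. If $\alpha$ has no out-strings, Lemma~\ref{lem:moves}(1) applies. Otherwise, (S2) and Lemma~\ref{lem:moves}(2) give $[\alpha]=\beta[\eta]=\kappa[\beta\eta']$. The diagram $\beta\eta'$ has fewer inner points than $\alpha$ and no greater rank, so the first claim follows.

Any member of $\Mb_n$ can be made transverse to the core and then has the form $[\alpha]$. This proves surjectivity. The strings of $[u]$ that cross the core do so once and do not separate $\mathbb{M}$. Each of the other strings divides $\mathbb{M}$ into a M\"obius band and a disc, and the disc determines the corresponding arc of $u$. Thus $u$ can be recovered from $[u]$.
\end{proof}

For $u\in L(n,i)$, exactly $i$ strings of $[u]$ pass through the crosscap; we call $i$ the \emph{level} of $u$. The span of all $[u]$ of level less than $i$ is denoted by $M_n^{<i}$.

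\subsection{Types of dead blocks on the Klein bottle}
Identifying antipodal points on both boundary circles of $\mathbb{A}$ gives the Klein bottle $\mathbb{K}$, with an inner and an outer core. The angle modulo $\pi$ defines a map $\mathbb{K}\to\mathbb{R}/\pi\mathbb{Z}$. Each of its \emph{fibres} is a circle made of two opposite radii.

Every simple closed curve in $\mathbb{K}$ is contractible or isotopic to one of the last four curves in the following table \cite{Li63}. The \emph{degree} of a curve is the absolute value of its degree over $\mathbb{R}/\pi\mathbb{Z}$. Its \emph{parity} is its intersection number with the inner core modulo~$2$.
\[
\begin{array}{l|c|c|c}
\text{curve}&\text{weight}&\text{degree}&\text{parity}\\ \hline
\text{contractible}&d&0&0\\
\text{fibre}&w&0&1\\
\text{inner core}&x&1&1\\
\text{outer core}&y&1&0\\
\text{middle circle }\{\frac12\}\times\mathbb{R}/2\pi\mathbb{Z}&z&2&0
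\end{array}
\]
Both invariants are preserved by isotopy, and together they determine the type.

An annular diagram $\alpha$ closes up to a system of curves in $\mathbb{K}$. Apart from the circles of $\alpha$, these curves correspond to the dead blocks that arise when the pairing given by $\alpha$ is composed with the antipodal pairings at both ends. The degree and the parity of a block are found by summing along it, so they can be read from the skeleton. Let $\tau(\alpha)$ be the product of the weights of all the curves. The map $\tau$ extends $K$-linearly and takes values in $K[w]$.

The closed curves of $\mathbb{M}$ keep their weights in $\mathbb{K}$. Consequently,
\begin{equation}\label{eq:respect}
\text{for fixed $\gamma$, the value $\tau(\gamma\alpha)$ is a $K$-linear function of $[\alpha]$.}
\end{equation}
Also, $\tau(\alpha^*)$ is obtained from $\tau(\alpha)$ by exchanging $x$ and $y$.

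\begin{Def}
For $0\le m\le n$, the \emph{Gram matrix} $G_{n,m}$ has its rows and columns indexed by the link states on $2n$ points of level at most $m$. Its $(u,v)$-entry is $\tau(v^*u)$. We put $D_{n,m}:=\det G_{n,m}$.
\end{Def}

The closure of $v^*u$ is the result of gluing $[u]$ to the mirror image of $[v]$ along the boundary. By Proposition~\ref{prop:skeleton}, therefore, $D_{n,n}=D_n$ is the determinant of type $\Mb$ and $D_{n,1}$ is that of type $(\Mb)_1$.

\begin{Exm}
For $n=1$, the link states are $\{(1,2)\}$, $\{(2,1)\}$ and $\varnothing$, and
\[
D_1=\det\begin{pmatrix}d&z&y\\ z&d&y\\ x&x&w\end{pmatrix}=(d-z)\bigl((d+z)w-2xy\bigr).
\]
\end{Exm}

\section{The belt and its action on closures}\label{sec:belt}

\subsection{The belt}
Draw the middle circle of $\mathbb{A}$ together with the radii through $\ell$ marked points. Each of the $\ell$ crossings can be smoothed in two ways. The \emph{plus} smoothing joins the outer half of the radius to the part of the circle that precedes the crossing, and the inner half to the part that follows it. The \emph{minus} smoothing does the opposite. The \emph{belt} $F_\ell\colon\ell\to\ell$ is the sum of the $2^\ell$ resulting diagrams, where each plus smoothing contributes a factor $A$ and each minus smoothing a factor $A^{-1}$. In particular, $F_0=z$. We omit the subscript when it is clear.

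The belt is the Kauffman bracket of a tangle in which the circle passes on the same side of all the radii. Since $d=-A^2-A^{-2}$, the bracket is invariant under the second and third Reidemeister moves \cite{Ka}. The circle can thus be slid across any diagram:
\begin{equation}\label{eq:central}
F_\ell\,\alpha=\alpha F_{\ell'}\quad\text{for all }\alpha\colon\ell\to\ell'.
\end{equation}
Define pairwise distinct elements of $K$ by
\[
\lambda_0:=z,\qquad\lambda_i:=A^{2i}+A^{-2i}=(-1)^iT_i(d)\quad(i\ge1).
\]

\begin{Lemma}\label{lem:triangular}
If $u\in L(n,i)$, then $F[u]-\lambda_i[u]\in M_n^{<i}$.
\end{Lemma}
\begin{proof}
By \eqref{eq:central}, $F[u]=[uF_{2i}]$, which settles the case $i=0$. Let $i\ge1$. If two consecutive crossings are smoothed differently, the piece of the circle between them becomes part of an in-string or an out-string. The two constant choices give $\zeta$ and $\zeta^{-1}$, with coefficients $A^{2i}$ and $A^{-2i}$ in some order. All other terms of $F_{2i}$ have rank less than $2i$. Now apply Lemma~\ref{lem:moves}(1) and Proposition~\ref{prop:skeleton}.
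\end{proof}

Let $\cF$ be the $K$-linear operator on $K[w]$ defined by
\[
\cF(w^b):=\tau(F_{2b})\qquad(b\ge0).
\]
The next result shows that the effect of the belt on any closure is given by~$\cF$.

\begin{Prop}\label{prop:operator}
For every annular diagram $\alpha$,
\[
\deg_w\tau(\alpha)\le\tfrac12\rk\alpha\quad\text{and}\quad\tau(F\alpha)=\cF\bigl(\tau(\alpha)\bigr).
\]
\end{Prop}
\begin{proof}
We use induction on the total number of marked points. Factors from $K$ affect neither claim, so we may assume that $\alpha$ has no circles.

Suppose that $\alpha$ has an out-string. As in the proof of Proposition~\ref{prop:skeleton}, we have $[\alpha]=\kappa[\alpha']$, where $\kappa\in\{1,x\}$ and $\alpha'$ has fewer marked points and no greater rank. By \eqref{eq:respect}, $\tau(\alpha)=\kappa\tau(\alpha')$ and $\tau(F\alpha)=\kappa\tau(F\alpha')$. Both claims follow by induction.

If $\alpha$ has an in-string, the mirror image of this argument gives $\kappa\in\{1,y\}$ and $\alpha'$ with $\tau(\alpha)=\kappa\tau(\alpha')$ and $\tau(\alpha F)=\kappa\tau(\alpha'F)$. In view of \eqref{eq:central}, induction applies again.

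Otherwise $\alpha=\zeta^r\colon 2b\to 2b$ by (S1). Lemma~\ref{lem:moves}(1) and \eqref{eq:respect} allow us to take $r=0$. The $2b$ radii close up to $b$ fibres, so $\tau(\alpha)=w^b$ and $\tau(F\alpha)=\cF(w^b)$.
\end{proof}

\subsection{A second annulus}
To compute $\cF$, we cut $\mathbb{K}$ along the fibre at angle $0$. The result is an annulus $\mathbb{B}$, the union of the fibres at the angles $\varphi\in[0,\pi]$. The middle circle of $\mathbb{K}$ becomes two parallel transversal strings of $\mathbb{B}$. They divide each fibre into two halves: half $0$ meets the inner core and half $1$ meets the outer core. To recover $\mathbb{K}$, one glues the two ends of $\mathbb{B}$ by a map that exchanges the two marked points and preserves each half.

Consider the diagrams $2\to2$ in $\mathbb{B}$, read in the direction of increasing $\varphi$. Their $\omega$-circles are fibres and hence have weight $w$. The skeletons are the powers of $\zeta$ and the four diagrams $\vp_{jk}$, $j,k\in\{0,1\}$, where $\vp_{jk}$ has its in-string along half $j$ and its out-string along half $k$. They form a basis of a $K[w]$-algebra $\mathcal{B}$ in which
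\begin{equation}\label{eq:rees}
\vp_{jk}\vp_{j'k'}=g_{kj'}\,\vp_{jk'},\qquad
\zeta^{\pm1}\vp_{jk}=\vp_{1-j,k},\qquad
\vp_{jk}\zeta^{\pm1}=\vp_{j,1-k},
\end{equation}
with $g_{00}=g_{11}=d$ and $g_{01}=g_{10}=w$. This is the model of \cite[Subsection 5.4.2]{AV} with the weights of the circles restored.

Let $\sigma\colon\mathcal{B}\to K[w]$ be the $K[w]$-linear map that evaluates a diagram after the ends of $\mathbb{B}$ have been glued.

\begin{Lemma}\label{lem:sigma}
We have $\sigma(\vp_{jk})=g_{jk}$. Moreover, $\sigma(\zeta^r)=z$ for even $r$ and $\sigma(\zeta^r)=xy$ for odd $r$.
\end{Lemma}
\begin{proof}
The diagram $\vp_{jk}$ closes up to one curve of degree $0$ and parity $j+k$. For even $r$, the gluing joins the two strings of $\zeta^r$ into one curve of degree $2$. For odd $r$, each string closes up separately to a curve of degree $1$. Together these two curves cross the inner core $|r|$ times, so their parities differ. The table of types now gives the result.
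\end{proof}

Put $h_b:=z-2$ for even $b$ and $h_b:=xy$ for odd $b$.

\begin{Prop}\label{prop:formula}
If $w=s+s^{-1}$, then for every $b\ge0$,
\[
\cF(w^b)=(A^2s+A^{-2}s^{-1})^b+(A^{-2}s+A^2s^{-1})^b+2^bh_b.
\]
\end{Prop}
\begin{proof}
The $2b$ radii in the definition of $F_{2b}$ form $b$ fibres of $\mathbb{B}$, each crossing the two transversal strings. Smooth the two crossings on one such fibre. Two plus smoothings join the preceding ends of the strings along half $1$ and the following ends along half $0$; this is $\vp_{10}$. Two minus smoothings give $\vp_{01}$. The two mixed choices give $\zeta$ and $\zeta^{-1}$, each with coefficient $1$. Therefore
\[
\tau(F_{2b})=\sigma(C^b),\quad\text{where }C:=\zeta+\zeta^{-1}+A^2\vp_{10}+A^{-2}\vp_{01}.
\]

Let $\tr$ denote the trace of right multiplication on the right ideal of $\mathcal{B}$ with basis $\vp_{00},\vp_{01}$. By \eqref{eq:rees}, $\tr\vp_{jk}=g_{jk}$, while $\tr\zeta^r$ is $2$ for even $r$ and $0$ for odd $r$. By Lemma~\ref{lem:sigma}, the map $\sigma-\tr$ vanishes on the ideal spanned by the $\vp_{jk}$ and sends $\zeta^r$ to $h_r$, which depends only on the parity of $r$. Modulo that ideal, $C^b$ equals $(\zeta+\zeta^{-1})^b$, a sum of $2^b$ powers $\zeta^r$ with $r\equiv b\pmod2$. Hence
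\[
\sigma(C^b)=\tr C^b+2^bh_b.
\]
Again by \eqref{eq:rees}, the matrix of $C$ in the basis $\vp_{00},\vp_{01}$ is
\[
\begin{pmatrix}A^2w&2+A^{-2}d\\ 2+A^2d&A^{-2}w\end{pmatrix}
=\begin{pmatrix}A^2w&1-A^{-4}\\ 1-A^4&A^{-2}w\end{pmatrix}.
\]
Its trace is $(A^2+A^{-2})(s+s^{-1})$ and its determinant is $s^2+s^{-2}+A^4+A^{-4}$. Its eigenvalues are therefore $A^2s+A^{-2}s^{-1}$ and $A^{-2}s+A^2s^{-1}$.
\end{proof}

\subsection{Eigenpolynomials}
With $E_k$ as in \eqref{eq:E}, set
\begin{equation}\label{eq:c}
c_0:=1,\qquad c_k:=T_k(w)+\frac{2h_k}{\lambda_k-z}=\frac{E_k}{T_k(d)-(-1)^kz}\quad(k\ge1).
\end{equation}
Each $c_k$ is a monic polynomial of degree $k$ in $K[w]$.

\begin{Cor}\label{cor:eigen}
$\cF(c_k)=\lambda_kc_k$ for all $k\ge0$.
\end{Cor}
\begin{proof}
We have $\cF(1)=z$. Let $k\ge1$. All exponents in $T_k$ have the parity of $k$, and $T_k(2)=2$. By linearity, Proposition~\ref{prop:formula} gives
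\begin{align*}
\cF\bigl(T_k(w)\bigr)&=T_k(A^2s+A^{-2}s^{-1})+T_k(A^{-2}s+A^2s^{-1})+2h_k\\
&=(A^{2k}+A^{-2k})(s^k+s^{-k})+2h_k=\lambda_kT_k(w)+2h_k.
\end{align*}
The constant $e=2h_k/(\lambda_k-z)$ satisfies $2h_k+ze=\lambda_ke$, and the claim follows.
\end{proof}

\section{Prerequisites on annular Gram determinants}\label{sec:annular}
Fix $n$ and $i$, and let $H_i$ be the following matrix indexed by $L(n,i)$. Suppose that $v^*u$ has $a$ $0$-circles and $c$ $\omega$-circles. The $(u,v)$-entry of $H_i$ is $d^az^c$ if $\rk v^*u=2i$, and $0$ otherwise. For $i\ge1$, a non-zero entry always has $c=0$.

The next result is known; see \cite{MS,CP} for $i=0$ and \cite{GL,MSA} in general. Our proof starts from the factorization used by Morin-Duchesne and Saint-Aubin \cite{MSA}.

\begin{Prop}\label{prop:annular}
For $1\le i\le n$,
\[
\det H_0=\prod_{k=1}^n\bigl(T_k(d)^2-z^2\bigr)^{\binom{2n}{n-k}},\qquad
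\det H_i=\prod_{k=i+1}^n\bigl(T_{2k}(d)-2\bigr)^{\binom{2n}{n-k}}.
\]
\end{Prop}

These are polynomial identities, so we may write $d=q+q^{-1}$, $q=p^2$ and $z=t+t^{-1}$ with indeterminates $p,t$. Take commuting variables $\xi_1,\dots,\xi_{2n}$. For $u\in L(n,i)$, put
\[
\Phi_t(u):=\prod_{(a,b)}\bigl(p^{-1}t^{-e}\xi_a+p\,t^{e}\xi_b\bigr).
\]
The product runs over the arcs of $u$, with $e=1$ for a wrapping arc and $e=0$ for any other. This is a linear combination of the square-free monomials $\xi_S$ with $|S|=n-i$. Let $\Phi_t$ be the matrix of coefficients, with rows indexed by $u$ and columns by $S$. It is square by Lemma~\ref{lem:openers}, which we also use to match the columns with the rows.

\begin{Lemma}\label{lem:factor}
For $i=0$, we have $H_0=\Phi_t\Phi_{1/t}^{\mathsf T}$. For $i\ge1$, we have $H_i=\Phi_1\Phi_1^{\mathsf T}$.
\end{Lemma}
\begin{proof}
A monomial $\xi_S$ occurs in both $\Phi_t(u)$ and $\Phi_{1/t}(v)$ if and only if $S$ contains exactly one end of each arc of $u$ and of each arc of $v$. Such a set contains no free points. On the circle where $v^*$ meets $u$, direct the strands inwards at the points of $S$ and outwards at the other points. In this way the sets $S$ correspond to the orientations of $v^*u$ in which every string runs from the inner boundary to the outer one. If $\rk v^*u<2i$, there are none. If $\rk v^*u=2i$, each circle can be oriented in two ways.

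Draw the arcs as half-circles on the flat cylinder. An arc $(a,b)$ of $u$ with $a\in S$ is traversed from $a$ to $b$, and an arc $(a,b)$ of $v$ with $a\in S$ is traversed from $b$ to $a$. These two lie on opposite sides of the gluing circle, so they make half-turns of the same sense. Thus the product of the two coefficients of $\xi_S$ has a factor $p^{-1}$ or $p$ for each half-turn, according to its sense. It has a factor $t^{-1}$ or $t$ for each wrapping arc, according to the direction in which the seam is crossed.

A $0$-circle turns by $\pm2\pi$ and has algebraic intersection $0$ with the seam, so its two orientations contribute $q+q^{-1}$. An $\omega$-circle has total turning $0$ and algebraic intersection $\pm1$ with the seam, so it contributes $t+t^{-1}$. A transversal string has total turning $0$ and contributes $1$ when $t=1$.
\end{proof}

Let $\Psi_\theta$ be defined in the same way as $\Phi_t$, from the products
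\[
\Psi_\theta(u):=\prod_{(a,b)}\bigl(\xi_a+q\,\theta^{e}\xi_b\bigr),
\]
where $\theta^0=1$ also for $\theta=0$.

\begin{Lemma}\label{lem:psi}
$\det\Psi_\theta=\prod_{k=i+1}^n(1-\theta q^{2k})^{\binom{2n}{n-k}}$.
\end{Lemma}
\begin{proof}
The polynomial $\Psi_0(u)$ is the monomial of the openers of $u$ plus monomials with a larger sum of indices. Hence $\det\Psi_0=1$, and the polynomials $\Psi_0(u)$ form a basis of the square-free forms of degree $n-i$. We shall expand $\Psi_\theta(u)$ in this basis.

The wrapping arcs of a link state are nested. Erasing them gives a bijection from the states in $L(n,i)$ with exactly $j$ wrapping arcs onto the states in $L(n,i+j)$ with none. The inverse map joins the first $j$ free points to the last $j$. Let $f_k$ be the number of states in $L(n,k)$ without wrapping arcs. By Lemma~\ref{lem:openers},
\begin{equation}\label{eq:count}
f_k+f_{k+1}+\dots+f_n=\binom{2n}{n-k}.
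\end{equation}

First consider $N=2i+2j$ points. The only state in $L(i+j,i)$ all of whose arcs wrap is $o:=\{(N+1-l,\,l)\mid 1\le l\le j\}$. Every other state $v\in L(i+j,i)$ has an arc $(a,a+1)$, so $\Psi_0(v)$ vanishes at the point $\xi_a=(-q)^{-a}$, $1\le a\le N$. At this point,
\[
\xi_{N+1-l}+q\theta\xi_l=\xi_{N+1-l}\bigl(1-\theta q^{N+2-2l}\bigr).
\]
Evaluating the expansion of $\Psi_\theta(o)$ there, we find that
\begin{equation}\label{eq:o}
\Psi_\theta(o)=\prod_{k=i+1}^{i+j}(1-\theta q^{2k})\cdot\Psi_0(o)+\sum_{v\ne o}a_v\Psi_0(v)
\end{equation}
with some coefficients $a_v$.

Now let $u\in L(n,i)$ have $j$ wrapping arcs. Exactly $N$ points lie on none of its non-wrapping arcs. In \eqref{eq:o}, replace $\xi_1,\dots,\xi_N$ by the variables of these points, in increasing order, and multiply by the factors of the non-wrapping arcs of $u$. This turns $o$ into $u$ and each $v\ne o$ into a state with fewer than $j$ wrapping arcs. Thus the matrix expressing the $\Psi_\theta(u)$ through the $\Psi_0(u)$ is triangular, with the product in \eqref{eq:o} as its diagonal entry at $u$. The factor $1-\theta q^{2k}$ occurs once for each state with at least $k-i$ wrapping arcs. By the bijection above and \eqref{eq:count}, there are $\binom{2n}{n-k}$ such states.
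\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annular}]
If $u$ has $j$ wrapping arcs, then $\Phi_t(u)=p^{-(n-i)}t^{-j}\Psi_{t^2}(u)$. Therefore
\[
\det\Phi_t\det\Phi_{1/t}=q^{-(n-i)\binom{2n}{n-i}}\det\Psi_{t^2}\det\Psi_{t^{-2}}.
\]
We have $(1-t^2q^{2k})(1-t^{-2}q^{2k})=q^{2k}\bigl(T_k(d)^2-(t+t^{-1})^2\bigr)$. The powers of $q$ cancel, because the identities
\[
2k\binom{2n}{n-k}=(n-k+1)\binom{2n}{n-k+1}-(n-k)\binom{2n}{n-k}
\]
for $i<k\le n$ add up to $(n-i)\binom{2n}{n-i}$. By Lemma~\ref{lem:psi},
\[
\det\Phi_t\det\Phi_{1/t}=\prod_{k=i+1}^n\bigl(T_k(d)^2-(t+t^{-1})^2\bigr)^{\binom{2n}{n-k}}.
\]
It remains to apply Lemma~\ref{lem:factor} and the identity $T_k(d)^2-4=T_{2k}(d)-2$.
\end{proof}

\section{The Gram determinants of the M\"obius band}\label{sec:gram}

\subsection{Block triangular form}
Order the link states by increasing level, so that $G_{n,m}$ is divided into blocks. Let $\Delta$ be the diagonal matrix whose entry at each state of level $i$ is $c_i$.

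\begin{Prop}\label{prop:lu}
There are matrices $U$ and $R$ over $K$ such that
\begin{equation}\label{eq:lu}
U\,G_{n,m}=\Delta R,
\end{equation}
where $U$ is block lower triangular with identity diagonal blocks, and $R$ is block upper triangular with diagonal blocks $H_0,\dots,H_m$. The entries of $R$ lie in $\mathbb{Z}[d,x,y,z]$. Those of $U$ lie in the ring obtained from $\mathbb{Z}[A^{\pm2},x,z]$ by inverting the elements $\lambda_i-\lambda_j$ with $0\le j<i\le m$.
\end{Prop}
\begin{proof}
Consider the polynomials
\[
P_i(X):=\prod_{0\le j<i}\frac{X-\lambda_j}{\lambda_i-\lambda_j}.
\]
Let $u\in L(n,i)$ with $i\le m$. Since $P_i(\lambda_i)=1$, Lemma~\ref{lem:triangular} gives
\[
P_i(F)[u]=\sum_{u'}U_{uu'}[u']\in[u]+M_n^{<i}.
\]
This defines $U$. Its entries lie in the stated ring because the belt has an even number of crossings.

Let $v\in L(n,j)$ with $j\le m$. By \eqref{eq:respect}, \eqref{eq:central} and Proposition~\ref{prop:operator}, the $(u,v)$-entry of $UG_{n,m}$ is
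\[
\tau\bigl(v^*P_i(F)u\bigr)=\tau\bigl(P_i(F)v^*u\bigr)=P_i(\cF)\bigl(\tau(v^*u)\bigr).
\]
Let $R_{uv}$ be the coefficient of $w^i$ in $\tau(v^*u)$. By Proposition~\ref{prop:operator}, $\tau(v^*u)$ has degree at most $\min\{i,j\}$ in $w$. It is therefore $R_{uv}c_i$ plus a $K$-linear combination of $c_0,\dots,c_{i-1}$. By Corollary~\ref{cor:eigen}, the operator $P_i(\cF)$ fixes $c_i$ and annihilates $c_0,\dots,c_{i-1}$. So the entry equals $c_iR_{uv}$, which proves \eqref{eq:lu}.

The degree bound also shows that $R_{uv}=0$ whenever $\rk v^*u<2i$, and in particular whenever $j<i$. If $j=i$ and $\rk v^*u=2i$, then $v^*u=d^az^c\zeta^r$ by (S1), and $R_{uv}=d^az^c$. Hence the diagonal blocks of $R$ are the matrices $H_i$.
\end{proof}

\subsection{The product formula}
We can now evaluate all the determinants $D_{n,m}$.

\begin{Thm}\label{thm:main}
For $0\le m\le n$,
\begin{multline*}
D_{n,m}=\prod_{k=1}^m\Bigl(\bigl(T_k(d)+(-1)^kz\bigr)\,E_k\,\bigl(T_{2k}(d)-2\bigr)^{k-1}\Bigr)^{\binom{2n}{n-k}}\\
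\times\prod_{k=m+1}^n\Bigl(\bigl(T_k(d)^2-z^2\bigr)\bigl(T_{2k}(d)-2\bigr)^{m}\Bigr)^{\binom{2n}{n-k}}.
\end{multline*}
In particular, Chen's formula \eqref{eq:chen} holds for every $n$.
\end{Thm}
\begin{proof}
Proposition~\ref{prop:lu} and Lemma~\ref{lem:openers} yield
\[
D_{n,m}=\prod_{k=1}^mc_k^{\binom{2n}{n-k}}\prod_{i=0}^m\det H_i.
\]
Insert the values from Proposition~\ref{prop:annular}. For $k\le m$, equation \eqref{eq:c} gives
\[
\bigl(T_k(d)^2-z^2\bigr)c_k=\bigl(T_k(d)+(-1)^kz\bigr)E_k.
\]
The factor $(T_{2k}(d)-2)^{\binom{2n}{n-k}}$ occurs once for each $i$ with $1\le i\le\min\{m,k-1\}$. This proves the formula over $K[w]$. Since $d,w,x,y,z$ are algebraically independent, it is an identity in $\mathbb{Z}[d,w,x,y,z]$.
\end{proof}

Taking $m=1$, we obtain the formula conjectured by Ibarra and Montoya-Vega.

\begin{Cor}
For $n\ge1$, the Gram determinant of type $(\Mb)_1$ equals
\[
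\Bigl((d-z)\bigl((d+z)w-2xy\bigr)\Bigr)^{\binom{2n}{n-1}}\prod_{k=2}^n\Bigl(\bigl(T_k(d)^2-z^2\bigr)\bigl(T_{2k}(d)-2\bigr)\Bigr)^{\binom{2n}{n-k}}.
\]
\end{Cor}

\begin{Rmk}
Neither $U$ nor $R$ involves $w$. We may therefore apply to both sides of \eqref{eq:lu} the $K$-linear map that fixes $1$ and sends $w,w^2,\dots$ to independent variables $w_1,w_2,\dots$. Theorem~\ref{thm:main} thus remains true when a family of $b$ parallel fibres has an arbitrary weight $w_b$, provided that the same replacement is made in each polynomial $E_k$.
\end{Rmk}

\subsection{Rank and positivity}
Equation \eqref{eq:lu} holds under every specialization with $A\ne0$ for which $\lambda_0,\dots,\lambda_m$ remain distinct. This gives information that the determinant alone does not.

\begin{Cor}\label{cor:rank}
Let $d,w,x,y,z$ be complex numbers. Suppose that $d$ is not of the form $2\cos\pi r$ with $r$ rational, and that $z\ne\pm T_k(d)$ for $1\le k\le n$. Then the kernel of $G_{n,m}$ has dimension $\sum\binom{2n}{n-k}$, the sum being taken over all $k$ with $1\le k\le m$ and $E_k=0$.
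\end{Cor}
\begin{proof}
Choose $A$ with $d=-A^2-A^{-2}$. It is not a root of unity, so $\lambda_0,\dots,\lambda_m$ are distinct and $T_{2k}(d)\ne2$ for all $k\ge1$. Hence $U$ is defined and invertible, and $R$ is invertible by Proposition~\ref{prop:annular}. By \eqref{eq:lu}, the matrices $G_{n,m}$ and $\Delta$ have the same rank.
\end{proof}

For real parameters with $x=y$, the Gram matrices are symmetric. Their positivity is a question of the kind that Jones and Reznikoff \cite{JR} studied for the annulus.

\begin{Cor}\label{cor:positive}
Let the parameters be real, with $d>2$ and $x=y$. The matrices $G_{n,n}$ are positive definite for all $n$ if and only if
\[
|z|<d,\qquad w\ge2,\qquad(d+z)w>2x^2.
\]
\end{Cor}
\begin{proof}
The matrix $G_{1,1}$ shows that $|z|<d$ is necessary, so assume it. The numbers $|\lambda_k|=T_k(d)$, $k\ge1$, increase strictly from $d$ to infinity, and $A^2$ is real. Thus $U$ is defined and real. By \eqref{eq:lu}, the symmetric matrix $UG_{n,n}U^{\mathsf T}$ is block upper triangular. It is therefore block diagonal, with blocks $c_iH_i$.

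Each $H_i$ is non-singular by Proposition~\ref{prop:annular}. Since $p$ can be taken real, Lemma~\ref{lem:factor} shows that $H_i$ is positive definite for $i\ge1$, and that so is $H_0$ at $z=2$. By continuity, $H_0$ is positive definite for all $z$ with $|z|<d$. We have to decide when $c_k>0$ for all $k$.

The condition $c_1>0$ means that $(d+z)w>2x^2$, and it forces $w>0$. If $0<w<2$, then $T_k(w)\le-1$ for infinitely many $k$, while $c_k-T_k(w)\to0$. So $w\ge2$ is necessary. Conversely, under the stated conditions, $T_k(w)\ge w\ge2$ for all $k\ge1$. We also have
\[
\frac{2x^2}{T_k(d)+z}\le\frac{2x^2}{d+z}<w\quad\text{and}\quad\frac{2(2-z)}{T_k(d)-z}<2.
\]
By \eqref{eq:c}, the first inequality gives $c_k>0$ for odd $k$ and the second for even $k$.
\end{proof}

\begin{Problem}
Determine the rank of $G_{n,n}$ at the parameters excluded in Corollary~\ref{cor:rank}. There the eigenvalues of the belt may coincide or the blocks $H_i$ may be singular, and the argument above does not decide the question.
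\end{Problem}

\section*{Appendix}
The table lists the factors of $D_{n,m}$ in Theorem~\ref{thm:main} and where each comes from. We abbreviate $N_k:=\binom{2n}{n-k}$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Factor&Range&Exponent&Origin\\ \hline
$T_k(d)+(-1)^kz$&$1\le k\le n$&$N_k$&$H_0$\\ \hline
$T_k(d)-(-1)^kz$&$m<k\le n$&$N_k$&$H_0$\\ \hline
$T_{2k}(d)-2$&$2\le k\le n$&$\min\{m,k-1\}N_k$&$H_1,\dots,H_m$\\ \hline
$E_k$&$1\le k\le m$&$N_k$&eigenpolynomial $c_k$\\ \hline
\end{tabular}
\end{center}

\end{document}
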